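# Nests of ovals and the growth constant of the number of real plane algebraic curves

Claude

*Autonomous unpublished manuscript*

## Introduction

The first part of Hilbert's 16th problem asks which arrangements of ovals occur on nonsingular real curves of degree $d$ in $P^2_{\mathbf R}$. The number $I_d$ of these arrangements, up to isotopy, is known only for $d\le 7$. Orevkov and Kharlamov [7] proved that $\log I_d\asymp d^2$ and raised the problem of the coefficient of $d^2$. One thus looks for constants $c$ and $C$ such that
$$c^{\,d^2/2+o(d^2)}\le I_d\le C^{\,d^2/2+o(d^2)}.$$
In this paper we improve both constants.

| | $c$ | $C$ | restrictions used for $C$ |
|---|---|---|---|
| Orevkov–Kharlamov [7] | 1.0714 | 2.9558 | Harnack |
| Kharlamov–Orevkov [6] | | 2.9194 | Harnack, Arnold |
| Proposition 1 below | 1.195 | 2.9 | Harnack, Arnold, Proposition 2 |

The constant $2.91938\ldots$ of [6] is the exact growth rate of the number of arrangements allowed by the Harnack and Arnold inequalities. To our knowledge, it has not been lowered since. Any decrease requires a restriction which excludes all but an exponentially small proportion of these arrangements.

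We obtain such a restriction from Bézout's theorem. In [7, §1.4], that theorem was found to have no effect on $C$. The auxiliary curves of degree $q$ considered there have $c'$ components and pass through at most $3q+c'-2$ prescribed points. We show that $q^2/6$ arbitrary points can be put on a single component. As a result, $n$ nests of a curve of degree $d$ contain at most $d\sqrt{3n/2}$ ovals in all. This bound is sharp up to a factor $\sqrt2$. We do not determine the exact coefficient of $d^2$ in $\log I_d$, and a wide gap between $c$ and $C$ remains.

The auxiliary curves come from the Borsuk–Ulam theorem applied to a space of polynomials, an idea which goes back to Stone and Tukey [9] (cf. [4]). Our alternating chains are modelled on Ky Fan's lemma [3], and the count in Section 2.3 is a real form of Plücker's formula for the class. The lower bound uses Viro's gluing [10] and an induction similar to that of [7].

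**Notation.** A *real scheme* is an arrangement of ovals up to isotopy, that is, an unlabelled rooted forest. We write $1\langle S\rangle$ for an oval containing the scheme $S$, and call such a scheme a *tree*. A *nest of depth* $h$ is a sequence of $h$ ovals, each inside the previous one. The *height* $h(O)$ of an oval is the largest depth of a nest starting with $O$, so empty ovals have height $1$. The height of a tree is that of its outer oval.

We denote by $l_t$ the number of ovals of height greater than $t$. For a nonsingular curve of degree $d$,
$$l_0\le \tfrac12d^2,\qquad l_1\le \tfrac14d^2+O(d).\tag{1}$$
The first bound is Harnack's [5]. The second is Arnold's [1]; for odd $d$ see [12] or [6, (5)]. See [2] for a survey of the classical restrictions.

## 1. The number of real schemes

### 1.1. Statements

**Proposition 1.** *For all sufficiently large $d$,*
$$1.195^{\,d^2/2}<I_d<2.9^{\,d^2/2}.$$

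The upper bound rests on the following restriction, which is proved in Section 2.

**Proposition 2.** *Let $A$ be a nonsingular real curve of degree $d$, and choose $n$ points in $P^2_{\mathbf R}\setminus A_{\mathbf R}$. The number $L$ of ovals of $A$ which surround at least one of these points satisfies*
$$L^2\le\tfrac32\,n\,d^2 .$$

**Corollary 3.** *For any nonsingular curve of degree $d$ and any integer $t\ge0$,*
$$l_t+l_{t+1}\le \frac{3d^2}{4t+2}.$$

*Proof.* Join each non-empty oval $O$ to one oval of height $h(O)-1$ inside it. This splits the ovals into nests, each ending with an empty oval. Exactly $n=l_t-l_{t+1}$ of these nests have depth greater than $t$, and they contain $l_t+tn$ ovals. Choose a point inside the innermost oval of each of them. By Proposition 2,
$$l_t+l_{t+1}=2(l_t+tn)-(2t+1)n\le d\sqrt{6n}-(2t+1)n\le\frac{3d^2}{4t+2}.\qquad\square$$

### 1.2. Schemes counted with weights

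Fix numbers $x_1,x_2,\ldots\in(0,1)$ and give a scheme $S$ the weight $w(S)=\prod_{O\in S}x_{h(O)}$. Let $T_h$ be the total weight of the trees of height $h$. Let $F_h$ be the total weight of the schemes all of whose ovals have height at most $h$, with $F_0=1$. Put
$$\Lambda_h=-\sum_\tau\log\bigl(1-w(\tau)\bigr),$$
the sum being taken over the trees $\tau$ of height $h$. A scheme is a multiset of trees. Hence, as in Pólya's enumeration [8],
$$F_h=F_{h-1}e^{\Lambda_h},\qquad T_{h+1}=x_{h+1}(F_h-F_{h-1})=x_{h+1}F_{h-1}\bigl(e^{\Lambda_h}-1\bigr).\tag{2}$$
The recursion starts from
$$F_1=\frac1{1-x_1},\qquad \Lambda_2=-\sum_{k\ge1}\log(1-x_2x_1^k).$$

A tree of height $h$ has weight at most $w_h=x_1\cdots x_h$. Therefore
$$T_h\le\Lambda_h\le T_h+\frac{Q_h}{2(1-w_h)},\qquad\text{where}\quad Q_h=\sum_\tau w(\tau)^2\le w_hT_h.\tag{3}$$

### 1.3. Proof of Proposition 1: upper bound

Put $\rho=0.84$ and
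$$x_1=0.405,\qquad x_2=x_3=x_4=0.33,\qquad x_5=0.33\rho,\qquad x_h=0.33\rho^2\quad(h\ge6).$$
We first check that the total weight of all schemes is finite.

The number $Q_3$ is the value of $T_3$ for the squared weights, so (2) gives $Q_3<0.00285$. By (3),
$$\Lambda_3<T_3+0.0015,\qquad\Lambda_4<1.008\,T_4,\qquad \Lambda_5<1.003\,T_5,\qquad \Lambda_h<1.0005\,T_h\quad(h\ge6).$$
Starting from $F_1<1.6807$, the relations (2) give successively the following upper bounds.

| $h$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $T_h$ | | 0.14782 | 0.11314 | 0.08278 | 0.05585 |
| $\Lambda_h$ | 0.23626 | 0.14932 | 0.11405 | 0.08303 | |
| $F_h$ | 2.1287 | 2.4716 | 2.7702 | 3.0101 | |

For $h\ge6$ put $u_h=T_6+\dots+T_h$. Then
$$u_{h+1}=T_6+x_6(F_h-F_5)\le0.05585+0.7009\,\bigl(e^{1.0005u_h}-1\bigr).$$
At $u_h=0.35$ the right-hand side is less than $0.3498$. By induction, $u_h<0.35$ for all $h$. So the $F_h$ are bounded, as claimed.

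Now let $S$ be the scheme of a curve of degree $d$. Corollary 3 gives $l_4+l_5\le d^2/6$. Together with (1), this yields
$$w(S)=x_1^{\,l_0}\,(x_2/x_1)^{l_1}\,\rho^{\,l_4+l_5}\ \ge\ \bigl((x_1x_2)^{1/2}\rho^{1/3}\bigr)^{d^2/2}\,e^{-O(d)}.$$
Since the total weight is finite, $I_d\le C^{d^2/2}e^{O(d)}$ with
$$C=(0.405\cdot0.33)^{-1/2}\cdot0.84^{-1/3}=2.8990\ldots<2.9.\qquad\square$$

### 1.4. Proof of Proposition 1: lower bound

Define the *cost* of a tree as $\sum_O(2h(O)-1)$. Its *profile* is the list of the numbers of its ovals of each height. A tree of cost $c$ has height at most $\sqrt c$.

*Large families of trees.* Apply (2) with $x_h=0.7^{\,2h-1}$, so that a tree of cost $c$ has weight $0.7^c$. We have $F_1=10/3$ and $\Lambda_2>0.86$. Using $\Lambda_h\ge T_h$, we get
$$F_2>7.87,\qquad T_3>0.763,\qquad F_3>16.87,\qquad T_4>0.74 .$$
So the inequalities $T_h\ge0.73$ and $x_{h+1}F_{h-1}\ge0.68$ hold for $h=4$. They pass from $h$ to $h+1$, because
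$$0.68\,(e^{0.73}-1)>0.73,\qquad 0.49\,e^{0.73}>1.$$
Hence the total weight of all trees is infinite.

Fix $\eta<\log(10/7)$. The number of profiles of cost $c$ is at most the number of partitions of $c$, which is $e^{o(c)}$. The divergence therefore gives a family $\mathcal F_0$ of $N_0$ trees with a common profile, of height $h_0$ and cost $c_0$, such that
$$\log(N_0/2)\ge\eta\,\bigl(c_0+2\sqrt{c_0}+3\bigr).$$

Let $\mathcal F_{k+1}$ consist of the trees $1\langle S\sqcup S'\rangle$ with $S,S'\in\mathcal F_k$. The trees of $\mathcal F_k$ have a common profile. Their number $N_k$ and their cost $c_k$ satisfy
$$N_{k+1}\ge N_k^2/2,\qquad c_{k+1}=2c_k+2(h_0+k)+1.$$
Thus $N_k\ge(N_0/2)^{2^k}$ and $2^k\le c_k\le2^k(c_0+2h_0+3)$, so that $\log N_k\ge\eta c_k$. Given $d$, choose $k$ with $c=c_k\asymp\sqrt d$, and let $H=h_0+k$.

*A picture.* For each integer $r$ with $H\le r\le d-H$, choose $K_r=\lfloor(d-r-H)/(2c)\rfloor$ trees from $\mathcal F_k$. Their total number is $K=d^2/(4c)+O(d)$.

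Assign to each oval $O$ of each chosen tree a segment $J_O\subset\mathbf R_{>0}$. Do it so that the segments are strictly nested when the ovals are nested, and disjoint otherwise. Draw an oval $O$ of a tree chosen for $r$ as the boundary of the rectangle
$$J_O\times\bigl[\,r-h(O)+\tfrac12,\ r+h(O)-\tfrac12\,\bigr].$$
Then tilt the vertical sides slightly. The result is a picture of the disjoint union of the chosen trees.

Call the horizontal line at integer level $j$ the $j$-th *row*. A tree chosen for $r$ meets the row $r+i$ in $b_i$ points, where $b_i$ depends only on the profile. Here $b_i=0$ for $|i|\ge H$, and $\sum b_i=2c$. So the picture meets the $j$-th row in $\sum_ib_iK_{j-i}\le d-j$ points.

*Gluing.* For $0\le j\le d$ take a monic polynomial $p_j(x)$ of degree $d-j$ with simple real nonzero roots. Let its positive roots be the abscissae of the picture on the $j$-th row. Choose the negative roots so that $p_j$ and $p_{j+1}$ are coprime.

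The polynomials $p_jy^j+p_{j+1}y^{j+1}$ and their truncations to the sides of their Newton polygons define nonsingular curves in $(\mathbf C^*)^2$. These polygons form a convex subdivision of the triangle of degree $d$. By Viro's theorem [10], for small $\varepsilon>0$ the curve
$$\sum_j\varepsilon^{j^2}p_j(x)y^j=0$$
is nonsingular, and its part in the positive quadrant is obtained by stacking the curves $y=-p_j(x)/p_{j+1}(x)$, $x,y>0$.

The $j$-th of these curves has one arc over each positive interval on which $p_jp_{j+1}<0$. An end of such an arc lies at the bottom if it is a root of $p_j$, and at the top if it is a root of $p_{j+1}$. This is exactly the part of the picture between the rows $j$ and $j+1$. So our curve has $K$ ovals which, together with the ovals inside them, form the $K$ chosen trees.

A given real scheme of degree $d$ arises in this way from at most $(d^2)^K$ ordered choices of trees. Hence
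$$\log I_d\ge K\log N_k-2K\log d\ge\tfrac14\eta\,d^2-o(d^2).$$
It remains to note that $\sqrt{10/7}>1.195$. $\square$

## 2. Auxiliary curves

### 2.1. Many points on one component

**Proposition 4.** *For any $n\ge1$ points of $P^2_{\mathbf R}$ there is a real curve of degree at most $\sqrt{6n}$, possibly singular and reducible, such that one connected component of its real point set contains all these points and a line.*

*Proof of Proposition 2.* Take such a curve for the chosen points, and let $q$ be its degree. An oval surrounding one of the points meets this curve, since a line cannot lie inside an oval. The total intersection multiplicity along an oval is even. So Bézout's theorem gives $2L\le qd$, unless $A$ is a component of the auxiliary curve. In that case $q\ge d$, and $2L\le qd$ follows from (1). $\square$

To prove Proposition 4, choose an affine plane $\mathbf R^2$ containing the given points $p_1,\dots,p_n$. Put $m=\lfloor\sqrt{6n}\rfloor-1$. Let $V$ be the space of real polynomials of degree at most $m$, and let $M=\dim V=\frac12(m+1)(m+2)$. Fix disjoint closed discs $B_i$ centred at the $p_i$ and an open disc $B$ containing them.

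**Definition.** A *loop of class* $i$ is a Jordan curve in $B$ which has $B_i$ in its interior and $B_1,\dots,B_{i-1}$ in its exterior. We write $\gamma\prec\gamma'$ if the class of $\gamma$ is smaller than that of $\gamma'$, or if the classes are equal and $\gamma'$ lies inside $\gamma$.

For $g\in V$, a *$g$-loop* is a loop on which $g$ does not vanish. A *$g$-chain of length* $k$ is a sequence of $g$-loops $\gamma_1\prec\dots\prec\gamma_k$ on which the signs of $g$ alternate.

Any two disjoint loops are comparable, since two disjoint loops of the same class are nested. We use the following two lemmas, proved in Sections 2.2 and 2.3.

**Lemma 5.** *There is a nonzero $g\in V$ with the following property. For every $g$-loop $\gamma$, every neighbourhood of $g$ contains a polynomial $g'$ which has a $g'$-chain of length $M$ ending with $\gamma$.*

**Lemma 6.** *Let $g\in V$ be nonzero and have no $g$-loops of class less than $j$. If $g'$ is close enough to $g$, then the length $k$ of any $g'$-chain of loops of class at most $j$ satisfies $2k\le\frac12m^2+3j$.*

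*Proof of Proposition 4.* Take $g$ from Lemma 5. Suppose that $g$-loops exist, and choose one of the smallest class. The two lemmas give $2M\le\frac12m^2+3n$, that is, $m^2+6m+4\le6n$. This contradicts $(m+2)^2>6n$. So there are no $g$-loops.

Now let the radii of the $B_i$ tend to zero and the radius of $B$ to infinity. Normalize the corresponding polynomials and pass to a nonzero limit $g_0$. Every Jordan curve surrounding some $p_i$ meets $\{g_0=0\}$. Otherwise, after a small perturbation, it would be a $g$-loop for the polynomials $g$ far enough in the sequence.

Hence each $p_i$ lies on an unbounded component of $\{g_0=0\}$. Adding the line at infinity, we get the required curve, of degree at most $m+1$. $\square$

### 2.2. Alternating chains

*Proof of Lemma 5.* For $k\ge0$ let $U_k^\pm$ be the set of those $g\in V$ for which there are a loop $\gamma$ and a neighbourhood of $g$ such that every $g'$ in this neighbourhood

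- has the sign $\pm$ on $\gamma$, and
- has no $g'$-chain of length $k+1$ ending with $\gamma$.

These sets are open and do not contain $0$. Moreover, $U_k^-=-U_k^+$ and $U_0^\pm=\varnothing$. We claim that
$$U_k^+\cap U_k^-\subset U_{k-1}^+\cup U_{k-1}^-\qquad(k\ge1).\tag{4}$$
Indeed, a polynomial $g$ in the intersection comes with two loops on which it has opposite signs. They are disjoint, hence comparable, say $\gamma\prec\gamma'$. For $g'$ near $g$, a chain of length $k$ ending with $\gamma$ would extend to a chain of length $k+1$ ending with $\gamma'$. So there is no such chain, and (4) follows.

Fix a Euclidean norm on $V$ and consider the odd continuous functions
$$\psi_k(g)=\operatorname{dist}(g,V\setminus U_k^+)-\operatorname{dist}(g,V\setminus U_k^-),\qquad k=1,\dots,M-1.$$
By the Borsuk–Ulam theorem they have a common zero $g$ on the unit sphere of $V$. For each $k$, this $g$ lies either in both sets $U_k^\pm$ or in neither. By (4) and induction on $k$, it lies in neither. For $k=M-1$ this is the required property. $\square$

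### 2.3. Vertical tangents

The idea of Lemma 6 is that each oval accounts for two vertical tangents, and each contact between nested ovals for two more. The curve $g=0$ may have arbitrary singularities and multiple components, so we make the count with multiplicities.

*Proof of Lemma 6.*

*Step 1. The curve $g=0$.* In generic affine coordinates, and up to a constant factor,
$$g=\prod_\alpha\bigl(y-y_\alpha(x)\bigr)^{a_\alpha},$$
where the complex roots $y_\alpha$ are distinct and grow at most linearly. The product $\prod_{\alpha\ne\beta}(y_\alpha-y_\beta)^{a_\alpha a_\beta}$ is a nonzero polynomial in $x$. Its degree is at most $(\sum a_\alpha)^2-\sum a_\alpha^2\le m(m-1)$.

Call a real point $s$ a *vertex* if at least two roots pass through it. Put
$$\iota(s)=\sum_{\alpha\ne\beta}a_\alpha a_\beta\operatorname{ord}_{x(s)}(y_\alpha-y_\beta),$$
the sum being taken over the roots through $s$. Then
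$$\sum_s\iota(s)\le m(m-1).\tag{5}$$
Since the coordinates are generic, each vertex is of one of two kinds.

(a) It is a smooth point of the reduced curve with a simple vertical tangent. Two roots of the same multiplicity $a$ pass through it, and $\iota(s)=a^2$.

(b) It is a singular point of the reduced curve with no vertical tangent. Then $\iota(s)\ge\sum_{\alpha\ne\beta}a_\alpha a_\beta$.

Take a closed vertical strip containing $\overline B$ and all the vertices in its interior. The real zeros of $g$ in this strip form a compact graph. Each edge $e$ is the graph of a root, and has its multiplicity $a_e$.

Let $U$ be a regular neighbourhood of this graph, so thin that it contains none of the discs $B_i$. Cut $U$ across each edge by a short vertical segment, which we call a *gate*. The pieces are discs: one around each vertex, and one at each end of an edge on the boundary of the strip. If $g'$ is close to $g$, then its zeros in $\overline B$ lie in the interior of $U$, and it has at most $a_e$ zeros on the gate of $e$.

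*Step 2. The ovals of $g'=0$.* Consider a $g'$-chain with $q_i$ loops of class $i$, for $i\le j$. After a small perturbation, the curve $g'=0$ is nonsingular and transverse to the gates. Two consecutive loops of the same class are separated by an oval of this curve, and such an oval is itself a loop of that class. Choose one oval for each such pair.

Call a chosen oval *pinched* if its class is less than $j$ and it surrounds another chosen oval of the same class. The numbers of chosen and of pinched ovals are
$$E=\sum_{i\le j}\max(q_i-1,0),\qquad E'=\sum_{i<j}\max(q_i-2,0).$$
We shall prove that
$$2E+2E'\le\sum_s\iota(s).\tag{6}$$
This implies the lemma. Indeed, Bézout's theorem for a line through $B_j$ gives $2(q_j-1)\le m$. So (5) and (6) yield
$$2k-3j=\sum_{i\le j}(2q_i-3)\le E+E'+q_j-2\le\tfrac12m(m-1)+\tfrac12m .$$

*Step 3. Arcs and their scores.* The chosen ovals are not contractible in $U$, since each surrounds some $B_i$. By an isotopy supported in the interior of $U$, remove successively all arcs which leave a gate and return to it without crossing any gate. The gates then cut the ovals into *arcs*. Each arc lies in the disc of a vertex and joins two different gates. The gate of $e$ is still crossed at most $a_e$ times.

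An arc is *turning* if its two gates are on the same side, left or right, of the vertex. We may assume that $x$ has one extremum on each turning arc and none on the other arcs. Give a turning arc the sign $+1$ if the interior of its oval is convex at this extremum, and $-1$ otherwise. The other arcs have sign $0$. The signs along each oval add up to $2$.

The arcs cut the discs into *faces*. A face is a *corner* if it is adjacent to only one arc and contains no whole gate. The *inner face* of an arc is the adjacent face lying inside its oval. An arc is *free* if its inner face is a corner.

We claim that every pinched oval $O$ has an arc which is not free. Otherwise its inner faces form an annulus, containing no other chosen oval, between $O$ and a boundary circle $\beta$ of $U$. Then $\beta$ lies inside $O$ and surrounds the next chosen oval of the same class. The same was true before the isotopy, so $\beta$ is a loop of this class. But $g$ does not vanish on $\partial U\cap B$, and the class is less than $j$. This contradicts the hypothesis.

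*Mark* one non-free arc on each pinched oval. Distinct marked arcs have distinct inner faces, since the region immediately inside an oval determines that oval. Define the *score* of an arc as its sign, plus $2$ if it is marked. The scores add up to $2E+2E'$. To prove (6), it remains to show that the total score $W(s)$ of the arcs at a vertex $s$ is at most $\iota(s)$.

Non-turning arcs have score at most $2$, and turning arcs at most $3$. We also use the following observation.

(∗) If a turning arc has no other arc and no whole gate between its ends, then either it has sign $-1$, or it has sign $+1$ and is free. In both cases its score is at most $1$.

*Step 4. The local inequality.* At a vertex of kind (a) there are at most $a$ arcs, all turning and parallel. By (∗), $W(s)\le3a-2\le a^2$.

Let $s$ be of kind (b). Let $\mu$ be the sum of the multiplicities of the roots through $s$, let $a$ be the largest of them, and put $b=\mu-a\ge1$. Then
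$$\iota(s)\ge\mu^2-\sum a_\alpha^2\ge\mu b.$$
On each side of $s$ there are at most $\mu$ ends of arcs, so there are at most $\mu$ arcs in all. On each side there are at most $b$ turning arcs, since such an arc uses two different gates.

*The case $b\ge3$.* Here $W(s)\le3\mu\le\iota(s)$.

*The case $b=2$.* Divide the score of each non-turning arc equally between the two sides. It suffices to show that each side receives at most $\mu$. Consider a side with $u\le2$ turning arcs, and let $v$ be the number of non-turning arcs. This side receives at most $v+3u$, and $v+2u\le\mu$. We may assume $u>0$, and we take an innermost turning arc.

- If (∗) applies to it, the side receives at most $v+3u-2\le\mu$.
- Otherwise there is an unused gate between its ends. Then there are three roots, of multiplicities $a,1,1$, and only two gates on this side are used. So $u=1$ and $v+2\le\mu-1$, and the side again receives at most $\mu$.

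*The case $b=1$.* There are two roots, of multiplicities $a$ and $1$, so $\iota(s)\ge2a=2\mu-2$. Each side has at most one turning arc, and (∗) applies to it.

If there is a turning arc, then there are at most $\mu-2$ non-turning arcs, and $W(s)\le2(\mu-2)+2$.

If there is no turning arc, we must show that at most $\mu-1$ arcs are marked. This is clear unless there are exactly $\mu$ arcs. In that case every gate is used, so at least two of the $\mu+1$ faces are corners. The inner faces of the marked arcs are distinct and are not corners, so there are at most $\mu-1$ of them.

This proves (6) and the lemma. $\square$

### 2.4. The constant in the inequality for nests

**Proposition 7.** *The constant $\frac32$ in Proposition 2 cannot be replaced by a number smaller than $\frac34$.*

*Proof.* We iterate the doubling construction of Wiman [11]. Let $f=0$ be a nonsingular curve of even degree $d$ which meets some line in $d$ distinct real points. Take $2d$ lines close to this line, all passing through one of its points outside the curve. Let $g$ be the product of their equations, with the sign chosen so that $g>0$ outside the thin sector containing them.

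For small $\varepsilon>0$, the curve $f^2=\varepsilon g$ is nonsingular of degree $2d$. It has two parallel ovals near each oval of $f=0$ which misses the line. It also has $d^2$ empty ovals, one along each arc of $f=0$ on which $g>0$. A line between the second and the third of our lines meets it in $2d$ real points, so the construction can be repeated.

At each step the number $l$ of ovals becomes at least $2l-d+d^2$, while the number of empty ovals grows by at most $d^2$. Starting from a conic, we get curves of degree $d=2^k$ with $(\frac12-o(1))d^2$ ovals, of which at most $\frac13d^2$ are empty. Choose a point inside each empty oval. Then $L^2\ge(\frac34-o(1))\,nd^2$. $\square$

**Remarks.** **1.** We conjecture that $\frac34$ is the asymptotically optimal constant in Proposition 2, but we have not been able to prove it. It would imply that at least two thirds of the ovals of an $M$-curve are empty, up to $o(d^2)$. Arnold's inequality gives one half.

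**2.** The upper bound in Proposition 1 uses Corollary 3 only for $t=4$. Numerical estimates suggest that the other values of $t$ gain little. A substantial further decrease of $C$ therefore seems to require a better constant in Proposition 2 or a different restriction.

## References

1. V. I. Arnold, *On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms*, Funct. Anal. Appl. **5** (1971), 169–176.
2. A. Degtyarev, V. Kharlamov, *Topological properties of real algebraic varieties: du côté de chez Rokhlin*, Russian Math. Surveys **55** (2000), 735–814.
3. Ky Fan, *A generalization of Tucker's combinatorial lemma with topological applications*, Ann. of Math. **56** (1952), 431–437.
4. L. Guth, N. H. Katz, *On the Erdős distinct distances problem in the plane*, Ann. of Math. **181** (2015), 155–190.
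5. A. Harnack, *Über die Vieltheiligkeit der ebenen algebraischen Curven*, Math. Ann. **10** (1876), 189–199.
6. V. M. Kharlamov, S. Yu. Orevkov, *The number of trees half of whose vertices are leaves and asymptotic enumeration of plane real algebraic curves*, J. Combin. Theory Ser. A **105** (2004), 127–142; arXiv:math/0301245.
7. S. Yu. Orevkov, V. M. Kharlamov, *Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases*, Zap. Nauchn. Sem. POMI **266** (2000), 218–233; arXiv:math/0002213.
8. G. Pólya, *Kombinatorische Anzahlbestimmungen für Gruppen, Graphen und chemische Verbindungen*, Acta Math. **68** (1937), 145–254.
9. A. H. Stone, J. W. Tukey, *Generalized "sandwich" theorems*, Duke Math. J. **9** (1942), 356–359.
10. O. Ya. Viro, *Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7*, Lecture Notes in Math. **1060** (1984), 187–200; *Patchworking real algebraic varieties*, arXiv:math/0611382.
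11. A. Wiman, *Über die reellen Züge der ebenen algebraischen Kurven*, Math. Ann. **90** (1923), 222–228.
12. V. I. Zvonilov, *Strengthened Petrovskii and Arnold inequalities for curves of odd degree*, Funct. Anal. Appl. **13** (1979), 262–268.
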